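\documentclass[a4paper,12pt]{article}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times,fullpage}

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{The sharp form of the fourth moment theorem\\
for polynomials with only unit roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hwang and Zacharovas proved that the coefficients of polynomials with
only unit roots are asymptotically normal exactly when the fourth
normalized moment, written $3-\kappa$, tends to $3$. The best known
bound in terms of $\kappa$ for the Kolmogorov distance $\Delta$ to the
normal law is $447\kappa^{1/4}$. We prove that
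$\kappa/750\le\Delta\le\frac12\sqrt\kappa$, with both exponents
optimal, and we determine the best constant on each side as
$\kappa\to0$. The upper constant is $1/(2\sqrt\pi)$ and is attained by
the binomial distribution. These results hold for all Lee--Yang
distributions. We also show that the roots may leave the unit circle:
both exponents persist for roots $\rho$ with
$|\log|\rho||\le\beta|\arg\rho|$ when $\beta<\sqrt2-1$, while the fourth
moment theorem is false when $\beta=\sqrt2-1$.
\end{abstract}

\section{Introduction}

A polynomial with nonnegative coefficients defines a probability
distribution, and the position of its roots often decides whether this
distribution is close to normal. When the roots are real, the deciding
quantity is the variance. For \emph{root-unitary} polynomials, whose
roots all have modulus one, \citet{HZ} discovered that it is the fourth
moment. In this paper we determine how precisely the fourth moment
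measures the distance to the normal law.

Throughout, $Y^*:=(Y-\E Y)/\sqrt{\mathbb{V}(Y)}$, and $\Phi$ and
$\varphi$ denote the standard normal distribution function and density.
For a random variable $X$ with mean $0$, variance $1$ and distribution
function $F$, write
\[
    \kappa:=3-\E X^4,\qquad
    \Delta:=\sup_{x\in\R}|F(x)-\Phi(x)|.
\]
Let $X=Y^*$, where $\E(z^Y)$ is a nonconstant root-unitary polynomial.
Theorem~1.1 of \citet{HZ} states that $0<\kappa\le2$, that a sequence of
such variables is asymptotically normal if and only if $\kappa\to0$,
and that it is asymptotically Bernoulli if and only if $\kappa\to2$.

Several quantitative results have followed. \citet{MS} proved that
$\Delta=O(1/(\delta\sigma))$, where $\sigma^2=\mathbb{V}(Y)$, for any
generating polynomial without roots in the sector $|\arg z|<\delta$.
Cumulant bounds and mod-$\phi$ convergence for quotients of products of
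factors $1-z^j$ were obtained by \citet{HST} and \citet{TT}; see
\citet{BS} for many examples. The closest result to ours is that of
\citet{RT}, who proved that
\begin{equation}\label{RT}
    \Delta\le447\,\kappa^{1/4}
\end{equation}
for all root-unitary polynomials.

We work in a larger class. Let $\mathscr L$ consist of the random
variables $X$ whose characteristic function has the form
\begin{equation}\label{prod}
    \psi(t):=\E(e^{itX})
    =e^{-qt^2/2}\prod_{k}\Bigl(1-\frac{t^2}{t_k^2}\Bigr),
    \qquad q+2\sum_kt_k^{-2}=1,
\end{equation}
where $q\ge0$ and $0<t_1\le t_2\le\cdots$ is a nonempty finite or
infinite sequence. These are the non-normal, unit-variance members of
the Lee--Yang class of \citet{N75}. If $\E(z^Y)$ is root-unitary, then
$Y^*\in\mathscr L$ by Hadamard's theorem, since the characteristic
function of $Y^*$ is even, of exponential type, and has only real zeros.
By Theorem~1.2 of \citet{HZ}, all non-normal limit laws of such
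variables also belong to $\mathscr L$.

\begin{thm}\label{main}
Let $X\in\mathscr L$; for instance, let $X=Y^*$ with $\E(z^Y)$
root-unitary.
\begin{description}
\item[--] (Uniform bounds)
\begin{equation}\label{uniform}
    \frac{\kappa}{750}\le\Delta\le\frac{\sqrt\kappa}{2}.
\end{equation}
\item[--] (Exact constants) As $\kappa\to0$, uniformly in
$X\in\mathscr L$ and $x\in\R$,
\begin{equation}\label{pointwise}
    |F(x)-\Phi(x)|\le\sqrt{\kappa/2}\,\bigl(\varphi(x)+o(1)\bigr).
\end{equation}
Moreover, with $c_0:=\frac1{24}\max|\varphi'''|=0.0229\ldots$,
\begin{equation}\label{exact}
    \bigl(c_0+o(1)\bigr)\kappa\le\Delta
    \le\Bigl(\frac1{2\sqrt\pi}+o(1)\Bigr)\sqrt\kappa.
\end{equation}
\item[--] (Optimality) Each inequality in \eqref{exact} is an
asymptotic equality for some sequence of root-unitary polynomials.
\end{description}
\end{thm}

The extremal example for the upper bound is $(1+z)^n$. Here
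$\kappa=2/n$, and $X$ lives on a lattice of span
$2/\sqrt n=\sqrt{2\kappa}$. The main term in \eqref{pointwise} is then
asymptotic to half the jump of $F$ near $x$. Thus, to first order,
\emph{no root-unitary polynomial is farther from the normal law than the
binomial with the same fourth moment}. For sums of independent variables,
the study of asymptotically best constants goes back to
\citet{Esseen}. In our setting there need be no independent summands and
no lattice. Their role is taken by a sum rule for the critical points of
$\psi$, together with a sharp inequality for trigonometric polynomials
(Proposition~\ref{bohr}).

Our second result shows how far the roots may move from the unit circle.
For $\beta\ge0$, consider the region bounded by logarithmic spirals
\[
    \Omega_\beta:=\bigl\{\rho\ne0:\
    \bigl|\log|\rho|\bigr|\le\beta\,|\arg\rho|\bigr\}
    \qquad(-\pi<\arg\rho\le\pi).
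\]
The unit circle is $\Omega_0$. For $\beta>0$ the coefficients need not
be symmetric.

\begin{thm}\label{spiral}
Let $X=Y^*$, where $\E(z^Y)$ is a nonconstant polynomial with all roots
in $\Omega_\beta$.
\begin{description}
\item[--] If $\beta<\sqrt2-1$, then $\kappa>0$ and
$c\kappa\le\Delta\le C\sqrt\kappa$, where $c,C>0$ depend only on
$\beta$. In particular, asymptotic normality is equivalent to
$\E X^4\to3$.
\item[--] If $\beta\ge\sqrt2-1$, there is a sequence of such variables
for which $\E X^4\to3$ and the limit law is not normal.
\end{description}
\end{thm}

We have not been able to decide whether the term $o(1)$ in the upper
bound of \eqref{exact} can be dropped. By Theorem~\ref{main}, the best
constant valid for all $\kappa$ lies between
$1/(2\sqrt\pi)=0.282\ldots$ and $1/2$.

Section~\ref{sec-uniform} proves \eqref{uniform}, and
Section~\ref{sec-exact} proves the rest of Theorem~\ref{main}.
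Section~\ref{sec-spiral} proves Theorem~\ref{spiral}; it also contains a
short proof of the exponent $\frac12$ with an unspecified constant.
Examples are collected in Section~\ref{sec-app}. We write
$\hat r(t):=\int r(y)e^{ity}\dd y$, and $N$ is a standard normal
variable.

\section{Critical points and the two uniform bounds}
\label{sec-uniform}

Let $X\in\mathscr L$. Then $X$ is symmetric and $\psi$ is entire. By
\eqref{prod}, $|\psi(x+iy)|$ is nondecreasing in $y\ge0$, and
\begin{equation}\label{ridge}
    |\psi(x+iy)|\le\psi(iy),\qquad 1\le\psi(iy)\le e^{y^2/2}.
\end{equation}
Expanding $\log\psi$ gives, with $\kappa_6$ the sixth cumulant,
\begin{equation}\label{cum}
    \kappa=12\sum_kt_k^{-4},\qquad
    \kappa_6=240\sum_kt_k^{-6}\le240(\kappa/12)^{3/2}\le6\kappa^{3/2}.
\end{equation}
Since $\E X^4\ge1$, we have $0<\kappa\le2$.

\subsection{A sum rule}

Put $m:=-\psi'/\psi$, and let $\tau$ range over the positive zeros of
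$m$. Note that $\psi'(\tau)=0$.

\begin{lem}\label{sumrule}
There are numbers $\lambda_\tau>0$ such that
\begin{equation}\label{ML}
    \frac1{m(z)}=\frac1z-\sum_\tau
    \frac{\lambda_\tau z}{1-z^2/\tau^2},
    \qquad \sum_\tau\lambda_\tau=\frac\kappa6.
\end{equation}
\end{lem}

\begin{proof}
The function
\[
    m(z)=qz+\sum_k\Bigl(\frac1{t_k-z}+\frac1{-t_k-z}\Bigr)
\]
is odd, real and meromorphic, and maps the upper half-plane into itself.
The same is therefore true of $-1/m$. The Nevanlinna--Chebotarev
representation of such functions \citep[Ch.~VII]{Levin}, together with
$m(z)\sim z$ at the origin, gives
\[
    -\frac1{m(z)}=bz-\frac1z+\sum_\tau\frac{2w_\tau z}{\tau^2-z^2},
    \qquad b\ge0,\quad w_\tau>0,\quad
    \sum_\tau\frac{w_\tau}{\tau^2}<\infty.
\]
Here $b=\lim_{y\to\infty}1/(y|m(iy)|)=0$, because
$|m(iy)|=\frac{\mathrm d}{\mathrm dy}\log\E(e^{yX})$ is positive and
increasing for $y>0$. Set $\lambda_\tau:=2w_\tau/\tau^2$. The value of
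$\sum\lambda_\tau$ follows from $m(z)=z+\kappa z^3/6+O(z^5)$.
\end{proof}

Let $p(x):=\E(X\one_{\{X>x\}})$. This is the zero-bias density of
\citet{GR}. It is an even probability density with maximum
$p(0)=\frac12\E|X|$. By Fubini's theorem, $\E(Xf(X))=\int f'p$ for
Lipschitz $f$, and in particular $\hat p(t)=-\psi'(t)/t$.

\begin{lem}\label{lemV}
There is a continuous function $V$ with $0\le V\le\kappa p/3$ such that
$V''=\mathrm dF-p\dd x$ in the sense of distributions.
\end{lem}

\begin{proof}
Define
\[
    f_\tau(x):=\E\bigl(X(1-\cos\tau(X-x))\one_{\{X>x\}}\bigr).
\]
Clearly $0\le f_\tau(x)\le2p(x)$ for $x\ge0$. Since $\E X=0$ and
$\psi'(\tau)=0$, the same expectation without the indicator vanishes.
By the symmetry of $X$, it follows that
\[
    f_\tau(x)=-\E\bigl(X(1-\cos\tau(X-x))\one_{\{X<x\}}\bigr)
    =f_\tau(-x).
\]
Hence $0\le f_\tau\le2p$ on all of $\R$. Differentiating twice gives
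$f_\tau''+\tau^2f_\tau=\tau^2p$, so that
$\hat f_\tau(t)=\hat p(t)/(1-t^2/\tau^2)$.

Take $V:=\sum_\tau\lambda_\tau f_\tau$. The series converges uniformly,
and $0\le V\le\kappa p/3$. Multiplying the first identity in \eqref{ML}
by $-\psi'(t)=t\hat p(t)$ yields $\psi-\hat p=-t^2\hat V$, which is the
assertion about $V''$.
\end{proof}

\subsection{The upper bound}

We now apply Stein's method to
\[
    W(a):=\E(X-a)_+-\E(N-a)_+=\int_a^\infty(\Phi(x)-F(x))\dd x.
\]

\begin{lem}\label{stoploss}
For all real $a$, we have $|W(a)|\le\frac16\kappa\,\E|X|\le\frac16\kappa$.
\end{lem}

\begin{proof}
The function $J(x):=\Phi(x)/\varphi(x)=\int_0^\infty e^{xy-y^2/2}\dd y$
satisfies $J'=1+xJ$. It and all its derivatives are positive and tend to
$0$ at $-\infty$. Put $\alpha:=\E(N-a)_+$, so that
$\alpha+a=\E(a-N)_+>0$, and define
\[
    f(x):=\begin{cases}
    -\alpha J(x),&x\le a,\\
    -1+(\alpha+a)J(-x),&x\ge a.
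    \end{cases}
\]
The two formulas agree at $a$ because
$\alpha=\varphi(a)-a(1-\Phi(a))$. On each side of $a$,
\[
    f'(x)-xf(x)=(x-a)_+-\alpha.
\]
Thus $f'$ is continuous and $f''$ has a jump of size $1$ at $a$. Away
from $a$ we have $f'''<0$, and $f''\to0$ at $\pm\infty$. Consequently
$f'''=\delta_a-k_a$ for a probability density $k_a$. By
Lemma~\ref{lemV} and two integrations by parts,
\[
    W(a)=\E\bigl(f'(X)-Xf(X)\bigr)
    =\int f'\,(\mathrm dF-p\dd x)=V(a)-\int Vk_a.
\]
There are no boundary terms, since $f'$ and $f''$ are bounded and $V$
and $V'$ vanish at infinity. Both terms on the right lie in
$[0,\kappa p(0)/3]$, and the lemma follows.
\end{proof}

We can now prove $\Delta\le\frac12\sqrt\kappa$. Symmetry gives
$\Delta\le\frac12$, so we may assume $\kappa\le1$. Then
$\E X^6=15-15\kappa+\kappa_6\le15-9\kappa$ by \eqref{cum}. The
Cauchy--Schwarz inequality and $(|X|+1)^2\le2(X^2+1)$ give
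\begin{align*}
    (2-\kappa)^2=\bigl(\E(X^2-1)^2\bigr)^2
    &\le\E(|X|-1)^2\cdot\E\bigl((|X|+1)^2(X^2-1)^2\bigr)\\
    &\le4(1-\E|X|)(\E X^6-\E X^4)\le16(1-\E|X|)(3-2\kappa).
\end{align*}
Since $(2-\kappa)^2\ge3-2\kappa$, we obtain $\E|X|\le15/16$.

Fix $x$ and let $d:=|F(x)-\Phi(x)|$. As $F$ is nondecreasing, there is
an interval of length $d\sqrt{2\pi}$ with endpoint $x$ on which
$F(y)-\Phi(y)$ has constant sign and modulus at least
$d-|y-x|/\sqrt{2\pi}$. Integrating over this interval, we get
\[
    d^2\sqrt{\pi/2}\le2\sup|W|\le\tfrac5{16}\kappa.
\]
Since $\frac5{16}\sqrt{2/\pi}=0.2493\ldots<\frac14$, the upper bound in
\eqref{uniform} is proved.

\subsection{The lower bound}

For $T>0$, the function
\[
    h(x):=\Bigl(\frac{\sin(Tx/2)}{Tx/2}\Bigr)^2
    =\frac1T\int_{-T}^T\Bigl(1-\frac{|t|}T\Bigr)e^{itx}\dd t
\]
has total variation at most $2+4\sum_{j\ge1}(j\pi)^{-2}=\frac83$. Hence,
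for any distribution,
\begin{equation}\label{test}
    \frac83\,\Delta\ge\E h(N)-\E h(X)
    \ge\frac2T\int_0^T\Bigl(1-\frac tT\Bigr)
    \bigl(e^{-t^2/2}-|\psi(t)|\bigr)\dd t.
\end{equation}
Take $T=\frac32$. By \eqref{cum}, $t_1\ge6^{1/4}>T$. Therefore
$|\psi(t)|\le\exp(-t^2/2-\kappa t^4/24)$ on $[0,T]$. On this interval
$y:=\kappa t^4/24\le27/64$, so $1-e^{-y}\ge y(1-y/2)\ge0.789y$. Thus
\[
    \frac83\,\Delta\ge
    e^{-9/8}\cdot\frac{0.789\,\kappa}{24}\cdot\frac{T^4}{15}
    \ge0.0036\,\kappa,
\]
which completes the proof of \eqref{uniform}.

\section{The exact constants}\label{sec-exact}

We shall examine $F-\Phi$ on the scale $\sqrt\kappa$. The sum rule
restricts the frequencies that can occur on this scale, and an
inequality for trigonometric polynomials turns that restriction into a
bound for the amplitude.

\subsection{The surviving frequencies}

The proof of the next lemma combines \eqref{ridge} with the harmonicity
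of $\log|\psi|$, an idea that is also central in \citet{MS}.

\begin{lem}\label{freq}
Let $X_n\in\mathscr L$ have characteristic functions $\psi_n$, and
suppose $\varepsilon_n:=\sqrt{3-\E X_n^4}\to0$. After passing to a
subsequence, there is a set $S=-S\subset\R$ containing $0$ such that
\begin{equation}\label{sixth}
    \sum_{t\in S\setminus\{0\}}\frac1{t^2}\le\frac16,
\end{equation}
and each real point outside $S$ has a neighborhood on which
$|\psi_n(t/\varepsilon_n)|\le e^{-c/\varepsilon_n^2}$ for some $c>0$ and
all large $n$.
\end{lem}

\begin{proof}
The functions $u_n(z):=\varepsilon_n^2\log|\psi_n(z/\varepsilon_n)|$
are harmonic in the upper half-plane. By \eqref{ridge},
$u_n(x+iy)\le y^2/2$ and $u_n(iy)\ge0$. By Harnack's inequality, a
subsequence converges there locally uniformly, with its derivatives, to
a harmonic function $u$. This limit satisfies the same two inequalities,
is nondecreasing in $y$, and is even in $x$. Define
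\[
    S:=\{t\in\R:\ u(t+iy)\ge0\text{ for all }y>0\}.
\]
If $t\notin S$, then $u(t+iy)<0$ for some $y>0$. Hence
$u_n(x)\le u_n(x+iy)\le-c$ for $x$ near $t$ and large $n$. It remains to
prove \eqref{sixth}.

Let $m_n:=-\psi_n'/\psi_n$. Then
$M_n(z):=\varepsilon_nm_n(z/\varepsilon_n)
=-\partial_xu_n+i\partial_yu_n$ converges to
$M:=-\partial_xu+i\partial_yu$. By Lemma~\ref{sumrule},
\begin{equation}\label{Mn}
    \frac1{M_n(z)}=\frac1z-\int\frac{z}{1-z^2/s^2}\dd\nu_n(s),
\end{equation}
where $\nu_n$ is a positive measure on $(0,\infty)$ of total mass
$\frac16$. For fixed $z$ in the upper half-plane, the integrand extends
continuously to $s\in[0,\infty]$. Along a further subsequence, $\nu_n$
converges weakly on $[0,\infty]$ to a measure $\nu$ of mass $\frac16$.
So $M$ has no zeros, and \eqref{Mn} holds for $M$ and $\nu$. By
dominated convergence, for each $t>0$,
\[
    w:=\lim_{y\downarrow0}\frac{iy}{M(t+iy)}=\frac{t^2}2\,\nu(\{t\}).
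\]

Suppose that also $t\in S$. For fixed $y>0$, the harmonic function
$2y^2-u$ is nonnegative on the disc with center $t+iy$ and radius $y$,
and is at most $2y^2$ at the center. Harnack's gradient estimate gives
$|M(t+iy)|\le4y$, so $w>0$. Hence $\partial_yu(t+iy)\sim y/w$ as
$y\downarrow0$. Since $u\ge0$ on the vertical ray above $t$,
\[
    \frac{y^2}2\ge u(t+iy)\ge\int_0^y(\partial_yu)(t+iv)\dd v
    \sim\frac{y^2}{2w}.
\]
Thus $w\ge1$, that is, $\nu(\{t\})\ge2/t^2$. Summing over the positive
elements of $S$ gives \eqref{sixth}.
\end{proof}

\subsection{An inequality for trigonometric polynomials}

\begin{prop}\label{bohr}
Let $g(y)=\sum_{t\in\Lambda}b_te^{ity}$ be real-valued, where
$\Lambda=-\Lambda$ is a finite subset of $\R\setminus\{0\}$. If
$g'\le1$ on $\R$, then
\[
    \sup_{y\in\R}g(y)^2\le3\sum_{t\in\Lambda}\frac1{t^2}.
\]
\end{prop}

The constant $3$ is best possible, as one sees by taking for $1-g'$ a
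Fej\'er kernel of high degree. The proposition should be compared with
the one-sided Bohr inequality of \citet{Hormander}, which gives
$|g|\le\pi/\min_{t\in\Lambda}|t|$ and hence the constant $\pi^2/2$ in
place of $3$. Our proof starts from Beurling's majorant, which also
underlies the smoothing inequality of \citet{Prawitz}.

\begin{proof}
The statement is invariant under translations and under the
substitutions $g(y)\mapsto-g(-y)$ and $g(y)\mapsto cg(y/c)$ with $c>0$.
So we may assume that the least positive element of $\Lambda$ is $2\pi$,
and it suffices to bound $g(0)$ from above. Write
\[
    f(y):=1-g'(y)=1+\sum_{t\in\Lambda}c_te^{ity}\ge0.
\]
Then $|c_t|\le1$ and $g(0)=\sum ic_t/t$. Put
\[
    \xi:=12\sum_{t\in\Lambda}\frac1{t^2},\qquad
    \xi':=12\sum_{t\in\Lambda}\frac{|c_t|}{t^2}.
\]
We must show that $2g(0)\le\sqrt\xi$. For any integrable $r\ge0$, the
inequality $\int rf\ge0$ implies
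\begin{equation}\label{dual}
    g(0)\le\hat r(0)+\sum_{t\in\Lambda}|c_t|\,
    \Bigl|\hat r(t)+\frac it\Bigr|.
\end{equation}
We apply this with three choices of $r$.

\emph{First choice.} Let
\[
    r_1(y):=\frac{\sin^2\pi y}{\pi^2}
    \Bigl(\frac1y+\sum_{j\ge0}\frac1{(y-j)^2}\Bigr)-\one_{\{y\ge0\}}.
\]
This is the excess of Beurling's majorant over the unit step. It
satisfies $r_1\ge0$, $\hat r_1(0)=\frac12$, and $\hat r_1(t)=-i/t$ for
$|t|\ge2\pi$; see \citet{Vaaler}. Hence $2g(0)\le1$. \emph{We may
therefore assume that $\xi<1$.}

\emph{Second choice.} Let $s(y):=(\sin\pi y)^2/(\pi y)^2$ and
\[
    r_2(y):=r_1(y)-\tfrac13s(y)+\tfrac13(1-|y|)_+^3.
\]
We check that $r_2\ge0$. By convexity, for $v>0$,
\[
    \sum_{j\ge0}\frac1{(v+j)^2}\ge\frac1v+\frac1{2v^2},\qquad
    \sum_{j\ge1}\frac1{(v+j)^2}\le\frac1{v+1/2}.
\]
Together with $\sum_{j\in\mathbb Z}(y-j)^{-2}=\pi^2/\sin^2\pi y$, these
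give $r_1(y)\ge s(y)/2$ for $y<0$ and $r_1(y)\ge ys(y)/(2y+1)$ for
$y>0$. This settles $y<0$ and $y\ge1$. For $0<y<1$ it suffices to have
$s(y)\le(1-y)^2(1+2y)$. By Euler's product for the sine, indeed,
\[
    s(y)\le(1-y^2)^2e^{-y^2}\le(1-y)^2\,\frac{(1+y)^2}{1+y^2}
    \le(1-y)^2(1+2y).
\]
Now $\hat r_2(0)=\frac13$, the transform $\hat s$ vanishes for
$|t|\ge2\pi$, and the transform of $(1-|y|)_+^3$ is
\[
    \frac6{t^2}\Bigl(1-\frac{2(1-\cos t)}{t^2}\Bigr)
    \in\Bigl[0,\frac6{t^2}\Bigr].
\]
Thus \eqref{dual} yields
\begin{equation}\label{second}
    2g(0)\le\tfrac23+\tfrac13\xi'.
\end{equation}

\emph{Third choice.} For $h>0$, let
$r_3(y):=(1+y/h)^3\one_{\{-h\le y\le0\}}$. Then $\hat r_3(0)=h/4$, and
integration by parts gives
\[
    \hat r_3(t)+\frac it=\frac{3D(ht)}{ht^2},\qquad
    D(\omega):=2\int_0^1(1-x)(1-e^{-i\omega x})\dd x.
\]
We claim that $|D|\le\frac{10}9$. For $|\omega|\le\frac{10}3$ this
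follows from $|D(\omega)|\le|\omega|/3$. For larger $|\omega|$ we use
\[
    |D(\omega)|^2=1+
    \frac{8+(4\omega^2-8)\cos\omega-8\omega\sin\omega}{\omega^4}.
\]
If $\frac{10}3\le|\omega|\le4.4$, then $\cos\omega<-\frac14$ and
$4\omega^2-8>32$, so $|D|^2\le1+8|\omega|^{-3}\le1.216$. If
$|\omega|\ge4.4$, the numerator is at most
$8+4\sqrt{\omega^4+4}\le4\omega^2+9$, so $|D|^2\le1.231$. Both bounds
are below $100/81$, which proves the claim. Hence
$g(0)\le h/4+5\xi'/(18h)$, and optimizing over $h$ gives
\begin{equation}\label{third}
    2g(0)\le\sqrt{10\,\xi'/9}.
\end{equation}

\emph{The cost of a missing harmonic.} Let $K\ge2$ be the least positive
integer with $2\pi K\notin\Lambda$. Then
\begin{equation}\label{eta}
    \eta:=1-\xi\le\frac6{\pi^2}\sum_{j\ge K}\frac1{j^2}
    \le\frac6{\pi^2(K-1/2)}.
\end{equation}
Consider the positive semidefinite form
$\langle A,B\rangle:=\lim_{L\to\infty}\frac1{2L}\int_{-L}^LA\bar Bf$ on
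trigonometric polynomials. The functions $1$ and $e^{2\pi iKy}$ are
orthonormal for this form. For $1\le j<K$ and $l:=K-j$, Bessel's
inequality applied to $e^{2\pi ijy}$ gives
$|c_{2\pi j}|^2+|c_{2\pi l}|^2\le1$. Therefore
\[
    \frac{1-|c_{2\pi j}|}{j^2}+\frac{1-|c_{2\pi l}|}{l^2}
    \ge\frac1{j^2}+\frac1{l^2}-\sqrt{\frac1{j^4}+\frac1{l^4}}
    =\frac2{j^2+l^2+\sqrt{j^4+l^4}}.
\]
Summing over $j$, we obtain
\[
    \xi-\xi'\ge\frac6{\pi^2}\,d_K,\qquad
    d_K:=\sum_{1\le j<K}\frac1{j^2+l^2+\sqrt{j^4+l^4}}.
\]

Suppose $K\le4$. Since $d_2>0.292$, $d_3>0.219$ and $d_4>0.178$, we have
$\xi'\le\xi-\frac1{10}\le\frac9{10}\xi$. Then \eqref{third} gives
$2g(0)\le\sqrt\xi$.

Suppose $K\ge5$. By the Cauchy--Schwarz inequality,
\[
    d_K\ge\frac12\sum_{1\le j<K}\frac1{j^2+l^2}
    \ge\frac{(K-1)^2}{4\sum_{1\le j<K}j^2}
    =\frac{3(K-1)}{4K(K-1/2)}\ge\frac3{5(K-1/2)}.
\]
By \eqref{eta}, $\xi-\xi'\ge\frac35\eta$ and $0<\eta<\frac{15}{64}$. Now
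\eqref{second} gives
\[
    2g(0)\le1-\tfrac8{15}\eta\le\sqrt{1-\eta}=\sqrt\xi. \qedhere
\]
\end{proof}

\subsection{The upper constant}

Fix a probability density $\chi$ in the Schwartz class such that
$\hat\chi$ has compact support, and put $\chi_R(y):=R\chi(Ry)$.

Suppose that \eqref{pointwise} is false. Then there are
$X_n\in\mathscr L$, with distribution functions $F_n$ and with
$\varepsilon_n\to0$ as in Lemma~\ref{freq}, and points $x_n$ with
$\varphi(x_n)\to a\ge0$, such that the functions
\[
    g_n(y):=\frac{(\Phi-F_n)(x_n+\varepsilon_ny)}{\varepsilon_n}
\]
satisfy $\liminf|g_n(0)|>a/\sqrt2$. Pass to a subsequence and a set $S$
given by Lemma~\ref{freq}. By \eqref{sixth}, $S$ has only finitely many
points in each bounded interval.

By \eqref{uniform}, $|g_n|\le\frac12$. By Lemma~\ref{stoploss}, the
integral of $g_n$ over any interval has modulus at most $\frac13$.
Moreover $F_n$ is nondecreasing, and
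$(\Phi(x_n+\varepsilon_ny)-\Phi(x_n))/\varepsilon_n\to ay$. By Helly's
theorem, a subsequence of $g_n$ converges at every point to a function
$g$ with the following properties: $g$ is bounded, it has a bounded
primitive, and $ay-g(y)$ is nondecreasing.

For $t\ne0$,
\[
    |\hat g_n(t)|=\frac{\bigl|\psi_n(t/\varepsilon_n)
    -e^{-t^2/(2\varepsilon_n^2)}\bigr|}{\varepsilon_n|t|},
\]
which tends to $0$ locally uniformly outside $S$. Since $g_n\to g$ as
tempered distributions, $\hat g$ is supported in $S$. Thus $g*\chi_R$ is
a bounded function whose Fourier transform has finite support, so it is
a trigonometric polynomial with frequencies in $S$. Its constant term
vanishes because it has a bounded primitive, and its derivative is at
most $a$.

If $a=0$, this polynomial is monotone, hence zero. If $a>0$, we apply
Proposition~\ref{bohr} to $g*\chi_R/a$ and use \eqref{sixth}. In both
cases,
\[
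    |g*\chi_R|\le a\sqrt{3\cdot\tfrac16}=\frac a{\sqrt2}.
\]
Letting $R\to\infty$, we get $|g|\le a/\sqrt2$ at all continuity points
of $g$. These points are dense and $g(0+)\le g(0)\le g(0-)$, so
$|g(0)|\le a/\sqrt2$. This contradiction proves \eqref{pointwise}. The
upper bound in \eqref{exact} follows, since
$\varphi(0)/\sqrt2=1/(2\sqrt\pi)$.

For $(1+z)^n$ with $n$ even, we have $\kappa=2/n$ and
\[
    \Delta\ge\frac12\binom n{n/2}2^{-n}\sim\frac1{\sqrt{2\pi n}}
    =\frac{\sqrt\kappa}{2\sqrt\pi},
\]
so the constant is attained.

\subsection{The lower constant}

By \eqref{prod} and \eqref{cum}, as $\kappa\to0$,
\[
    \psi(t)=e^{-t^2/2}\Bigl(1-\frac{\kappa t^4}{24}
    +O(\kappa^{3/2}t^6)\Bigr)
\]
uniformly for bounded $t$. For fixed $R$, Fourier inversion then shows
that $\kappa^{-1}(F-\Phi)*\chi_R$ converges uniformly to
$-\frac1{24}\varphi'''*\chi_R$. Since $|(F-\Phi)*\chi_R|\le\Delta$,
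letting $R\to\infty$ gives $\liminf\Delta/\kappa\ge c_0$.

To see that $c_0$ is attained, consider first the normalized sum of $n$
independent uniform variables on $[0,1]$, for which $\kappa=6/(5n)$.
The Edgeworth expansion \citep[\S XVI.4]{Feller} gives
$F=\Phi-\kappa\varphi'''/24+o(1/n)$ uniformly, so
$\Delta\sim c_0\kappa$. For fixed $n$, this continuous law is the limit,
in distribution and with all moments, of the normalized coefficient
distributions of the root-unitary polynomials
\[
    (1+z+\cdots+z^{\ell})^n\qquad(\ell\to\infty).
\]
So $\Delta$ and $\kappa$ both converge as $\ell\to\infty$. Choosing
$\ell=\ell(n)$ large enough gives root-unitary polynomials with
$\kappa\to0$ and $\Delta\sim c_0\kappa$. The proof of
Theorem~\ref{main} is complete.

\section{Roots off the unit circle}\label{sec-spiral}

We now prove Theorem~\ref{spiral}. The threshold arises from
$\tan\frac\pi8=\sqrt2-1$.

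\subsection{Below the threshold}

Let $\theta:=\arctan\beta<\pi/8$. Implied constants here depend only on
$\beta$. The zeros $z_k$ of $\psi(t)=\E(e^{itX})$ are the numbers
$\sigma(\arg\rho+2\pi j-i\log|\rho|)$, where $\rho$ is a root and
$j\in\mathbb Z$. They all lie within angle $\theta$ of the real axis.
Since $\psi$ has exponential type and $\psi'(0)=0$, Hadamard's theorem
gives
\[
    \psi(t)=\prod_k\Bigl(1-\frac t{z_k}\Bigr)e^{t/z_k},\qquad
    \sum_kz_k^{-2}=1,\qquad\sum_kz_k^{-4}=\frac\kappa6.
\]
Put $s_j:=\sum_k|z_k|^{-j}$. Taking real parts, we find
\[
    s_2\le\frac1{\cos2\theta},\qquad
    0<s_4\le\frac\kappa{6\cos4\theta}.
\]
In particular $\kappa>0$, and $s_3\le\sqrt{s_2s_4}=O(\sqrt\kappa)$.

Let $E(w):=(1-w)e^{w+w^2/2}$, so that
$\psi(t)=e^{-t^2/2}\prod_kE(t/z_k)$. We have
$|E(w)-1|\le e^{2|w|^3}-1$ for all complex $w$. For $|w|\le1$ this
follows from the standard estimate $|E(w)-1|\le|w|^3$. For $|w|\ge1$ it
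follows from $E'(w)=-w^2e^{w+w^2/2}$, which gives
$|E(w)-1|\le\frac13|w|^3e^{3|w|^3/2}$. Hence, for real $t$ with
$|t|\le T:=1/(8s_3)$,
\[
    |\psi(t)-e^{-t^2/2}|\le e^{-t^2/2}\bigl(e^{2s_3|t|^3}-1\bigr)
    \le2s_3|t|^3e^{-t^2/4}.
\]
Esseen's smoothing inequality \citep[\S XVI.3]{Feller} now gives
\[
    \Delta\le\frac1\pi\int_{-T}^T\frac{|\psi(t)-e^{-t^2/2}|}{|t|}\dd t
    +\frac{24\varphi(0)}{\pi T}=O(s_3)=O(\sqrt\kappa).
\]

For the lower bound, note that $\kappa\le2$ implies $s_4=O(1)$. So the
$|z_k|$ are bounded away from zero, and $s_6=O(\kappa)$. For real $t$
we have $|\psi(t)|^2=\psi(t)\psi(-t)=\prod_k(1-t^2/z_k^2)$. Therefore
\[
    \log|\psi(t)|=-\frac{t^2}2-\frac{\kappa t^4}{24}+O(\kappa t^6)
    \le-\frac{t^2}2-\frac{\kappa t^4}{48}\qquad(|t|\le T_0),
\]
for some $T_0>0$ depending only on $\beta$. Inequality \eqref{test} with
$T=T_0$ yields $\Delta\ge c\kappa$.

\subsection{At the threshold}

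It suffices to take $\beta=\sqrt2-1$. Let $\zeta$ be the square root of
$-3+3i$ with argument $3\pi/8$, and put $v_n:=\tanh(\zeta/\sqrt n)$.
With $w:=(z-1)/(z+1)$, define
\[
    P_n(z):=(1+z)^n\Bigl(1-\frac{w^2}{v_n^2}\Bigr)
    \Bigl(1-\frac{w^2}{\bar v_n^2}\Bigr)
    =(1+z)^n(1+a_nw^2+b_nw^4).
\]
Here $a_n\sim n/3$ and $b_n\sim n^2/18$ are real, and $P_n(1)=2^n$. For
large $n$, the roots of $P_n$ are $-1$, $e^{\pm2\zeta/\sqrt n}$ and
$e^{\pm2\bar\zeta/\sqrt n}$, all of which lie in $\Omega_\beta$.

Write $x:=(2k-n)/\sqrt n$. The formulas for the Krawtchouk polynomials
of degrees $2$ and $4$ give $[z^k]P_n(z)=\binom nkQ_n(x)$, where
\[
    Q_n(x)=1+a_n\frac{x^2-1}{n-1}
    +b_n\frac{n(x^4-6x^2+3)+8x^2-6}{(n-1)(n-2)(n-3)}.
\]
The quartics $Q_n$ converge coefficientwise to $(15+x^4)/18$. Hence
$Q_n>0$ on $\R$ for large $n$, and $2^{-n}P_n$ is the generating
function of a random variable $Y_n$. By the de Moivre--Laplace theorem
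with convergence of moments, $(2Y_n-n)/\sqrt n$ converges in
distribution and with all moments to the law with density
\[
    \frac{15+x^4}{18}\,\varphi(x).
\]
This law is not normal. Its variance is $\frac53$ and its fourth moment
is $\frac{25}3=3\bigl(\frac53\bigr)^2$, so $\E(Y_n^*)^4\to3$. This
completes the proof of Theorem~\ref{spiral}.

\section{Applications}\label{sec-app}

\paragraph{Cyclotomic generating functions}
Suppose that $\prod_j(1-z^{b_j})/(1-z^{a_j})$ is a nonconstant
polynomial with nonnegative coefficients. This covers inversions,
Mahonian statistics, Gaussian polynomials and $q$-Catalan numbers. By
\citet[\S4.1]{HZ}, $\kappa=\frac65r$, where
\[
    r:=\frac{\sum_j(b_j^4-a_j^4)}{\bigl(\sum_j(b_j^2-a_j^2)\bigr)^2}.
\]
Thus $r/625\le\Delta\le\sqrt{0.3\,r}$, with no further condition on the
exponents.

\paragraph{A few roots close to $1$}
Let $\delta$ be the least positive argument of a root of a root-unitary
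polynomial. Then $t_1=\delta\sigma$, and $\kappa\le6/t_1^2$ by
\eqref{prod} and \eqref{cum}. So \eqref{uniform} contains the
root-unitary case of the bound of \citet{MS}, in the form
$\Delta\le\sqrt{3/2}/(\delta\sigma)$. It can be much stronger when only
a few roots are near $1$. For $(1+z)^n(1+z^\ell)$ with
$\ell=\lfloor n^{1/4}\rfloor$, we have $\kappa\sim4/n$ and
$\delta\sigma\asymp n^{1/4}$. Both their bound and \eqref{RT} give
$O(n^{-1/4})$, whereas \eqref{uniform} gives the true order $n^{-1/2}$.

\paragraph{Tur\'an--Fej\'er polynomials}
For the root-unitary polynomials
$\sum_{0\le j\le n-k}\binom{j+k}k\binom{n-j}kz^j$,
\citet[\S4.3]{HZ} computed
\[
    \sigma^2=\frac{(n-k)(n+k+2)}{4(2k+3)},\qquad
    \kappa=\frac{2(3n^2+6n+k^2+4k+6)}{(n-k)(n+k+2)(2k+5)}.
\]
Let $\ell:=n-k\to\infty$ with $\ell=o(n)$. Then $\sigma^2\sim\ell/4$ and
$\kappa\sim2/\ell$. Since $F$ is constant between lattice points at
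distance $1/\sigma$, we have $\Delta\ge(1+o(1))\varphi(0)/(2\sigma)$.
This matches the upper bound in \eqref{exact}, so
$\Delta\sim(2\pi\ell)^{-1/2}$.

\paragraph{Ising ferromagnets}
In a finite Ising model with ferromagnetic pair interactions and no
external field, the moment generating function of any nonnegative linear
combination of the spins has only imaginary zeros \citep{N74}. After
normalization, every nonzero combination of this kind belongs to
$\mathscr L$. Theorem~\ref{main} therefore applies to it on every graph
and at every temperature.

\end{document}
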